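# On the Ramond Sector of Boundary Superstring Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Batalin–Vilkovisky (BV) formulation of boundary superstring field theory that includes the Ramond sector. The couplings may have any mass level, mix matter with ghosts, and carry Chan–Paton indices for branes and antibranes. The action is ultraviolet finite at each order in the couplings, contact terms included, and obeys the classical master equation. It equals the disc partition function plus an explicit term linear in the field equations, and it reproduces the tree amplitudes with any number of fermions. We also compute the gaugino kinetic term in a constant tachyon background.

## 1. Introduction

Boundary string field theory [1,2] regards open string fields as couplings on the boundary of a disc. Its data are a vector field $V$ of ghost number $1$ and a two-form $\omega$ of ghost number $-1$ on the space of couplings, with

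$$V^2=0,\qquad d\omega=0,\qquad \mathcal L_V\omega=0. \tag{1.1}$$

They determine an action through $dS=\iota_V\omega$.

For the superstring, Kutasov, Mariño and Moore [3] proposed that $S$ is the disc partition function $Z$. Mariño [4] and Niarchos and Prezas [5] derived this from (1.1) for Neveu–Schwarz (NS) perturbations with matter and ghosts decoupled. The proposal was applied to brane–antibrane systems in [6], and Friedan and Konechny [7] proved the associated gradient formula.

The most general BV result we know is due to Ishida and Teraguchi [8]. They put two inverse picture-changing operators at the centre of the disc and integrated $dS$ without assuming decoupling. Their treatment is restricted to the NS sector and takes $V$ to be the linear BRST transformation. It therefore leaves out the contact terms, which are known to correct $V$ [2] and to encode the S-matrix [9].

Including the Ramond (R) sector was posed as an open problem in [4]. Complete actions have since been found in other forms of superstring field theory [10], but to our knowledge not in the boundary formulation. There are two obstacles. The exponential of a fermion vertex operator contains arbitrarily negative pictures, so no insertion of fixed picture saturates the superghost anomaly. Moreover, two colliding fermion vertices produce an NS operator of picture $-1$, outside the usual space of couplings.

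In this paper we overcome both obstacles and prove the following.

1. There is a pair $(V,\omega)$ obeying (1.1) on a space of arbitrary NS and R couplings. Every Taylor coefficient of $\omega$ and $S$ is an absolutely convergent integral.
2. The action is $S=Z+\iota_V\alpha$ for an explicit one-form $\alpha$. In particular $S=Z$ on solutions, fermions included.
3. The linearized theory has exactly the open superstring spectrum, and $\omega$ is nondegenerate on its cohomology.
4. At generic momenta, $S$ gives all open superstring tree amplitudes.

We borrow three ideas. The differential $Q-\eta_0$ and sums over pictures come from Berkovits [11] and from Kroyter's democratic cubic theory and its variants [12]. The cutoff is the slit geometry of Zwiebach and of Kiermaier, Okawa and Zwiebach [13]. The closed string descent used to integrate $dS$ is that of [8]. What is new is the construction of $\omega$ with fermions and contact terms, and the results above for the action it defines.

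The statements hold order by order in the couplings, at any fixed value of the cutoff. We do not claim that the series converge, or that $\omega$ is invertible away from cohomology.

Section 2 contains the construction and section 3 some exact computations. Section 4 relates $S$ to $Z$, section 5 treats the spectrum and the amplitudes, and section 6 lists open problems.

## 2. The BV structure

### 2.1. The space of couplings

Fix a type II NSR background with any finite set of superconformal boundary conditions, and impose the GSO projection appropriate to each pair. Chan–Paton matrices connecting a brane to an antibrane count as Grassmann odd.

We work in the large Hilbert space [14], with $\beta=e^{-\phi}\partial\xi$ and $\gamma=\eta e^\phi$. The ghost and picture numbers of $\xi$, $\eta$ and $e^{q\phi}$ are $(-1,1)$, $(1,-1)$ and $(0,q)$. A disc correlator vanishes unless these add up to $(2,-1)$. The picture-changing operator $\mathcal X=\{Q,\xi\}$ and its inverse $Y\propto c\,\partial\xi\, e^{-2\phi}$ are $Q$-closed primaries of weight zero, with $\mathcal X(z)Y(0)=1+O(z)$.

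Let $\mathcal H_p$ be the open string states of picture $p$ and any ghost number. Define

$$\mathcal A=\bigoplus_{p=0,-\frac12,-1,\dots}\mathcal H_p,\qquad D=Q-\eta_0 . \tag{2.1}$$

Only finite sums over $p$ are allowed. The space $\mathcal A$ is closed under Witten's star product [15], and $D$ is a nilpotent derivation of it.

Write $\Psi=\sum_i x^ie_i$, where the $e_i$ are Fock states in $\mathcal A$. The couplings $x^i$ are graded so that $\Psi$ is odd and has total ghost number one. We set

$$V\Psi=\mathcal F,\qquad \mathcal F=D\Psi+\Psi*\Psi . \tag{2.2}$$

Then $V^2\Psi=-(D\mathcal F+[\Psi,\mathcal F])=0$.

In our conventions $d$ and $\mathcal L_V$ are odd, and they anticommute with each other and with odd worldsheet operators. The contraction $\iota_V$ is even, with $\iota_Vd\Psi=\mathcal F$ and $\mathcal L_V=\iota_Vd-d\iota_V$. Couplings and their differentials are taken out of correlators to the left.

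### 2.2. The cutoff

Represent the disc as the half-cylinder $w=\tau+i\sigma$, with $\sigma\ge0$ and $\tau\sim\tau+2\pi$, and fix $\ell>0$. To insert a state $a$ at $\tau$, cut a vertical slit of height $\ell$ from the boundary. To its two edges glue a semi-infinite strip of width $2\ell$ carrying $a$. We call this insertion $a(\tau)$.

Using the doubling trick, let $B$ be the integral $\oint\frac{dw}{2\pi i}\,b(w)$ around a slit. On several insertions it acts as an odd derivation, that is, as a contour around all of them. We have

$$B^2=0,\qquad \{D,B\}\,a(\tau)=\partial_\tau a(\tau),\qquad \lim_{t\to0^+}a(\tau+t)\,a'(\tau)=(a*a')(\tau). \tag{2.3}$$

The second relation holds because the stress tensor contour translates the slit. The third holds because closing a gap glues one half of $a$ to one half of $a'$. It fixes our orientation convention.

We now show that the integrals over positions converge. Consider $n$ slits carrying Fock states, separated by gaps $t_1,\dots,t_n$, and a closed string Fock state at the centre. We claim that, with $B$ acting on any subset of the slits,

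$$|\text{correlator}|\le C\prod_{i=1}^n t_i^{-n/(n+2)} . \tag{2.4}$$

The surfaces with $t_i\geq0$ and $\sum t_i=2\pi$ form a compact family. None is degenerate, since closing a gap only produces a Witten vertex. Map each surface to the unit disc, with coordinate $y$ and the centre at $y=0$. The punctures stay apart and their local coordinates vary continuously. Hence correlators with extra insertions of $b(y)$ are uniformly bounded, as long as these stay outside the coordinate patches.

On the doubled disc $(dw/dy)^2$ is rational. It has double poles at the punctures and behaves as $-1/y^2$ at the origin. Its zeros are the tips $y_1,\dots,y_n$ of the slits and their mirror images, and they stay away from $|y|=1$. Therefore

$$|dw/dy|^2\ge C'\prod_j|y-y_j|\qquad (|y|\le1).$$

Let $G$ be the rectangle of width $t$ and height $2\ell$ in one gap. For $\mu>0$, the part of $G$ where $|dw/dy|^2<\mu$ lies in $n$ discs of radius $(\mu/C')^{1/n}$ in the $y$-plane. The rest has $y$-area at most $2\ell t/\mu$. Taking $\mu=t^{n/(n+2)}$ shows that the $y$-area of $G$ is $O(t^{2/(n+2)})$.

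Each $B$ contour consists of vertical segments in the two adjacent gaps, a horizontal segment at height $2\ell$, and their mirror images. The horizontal segments give bounded contributions. A vertical segment is $\int dw\,(dy/dw)^2\,b(y)$. We may average its position across $G$, and it then costs a factor of the $y$-area of $G$ divided by $t$. The averaged line, together with its image, squares to zero, so each gap contributes at most once. This proves (2.4).

The bound is integrable. It also applies when some gaps are closed and contain no $b$ line, so it covers insertions of star products.

### 2.3. The centre of the disc

On closed string states, in the coordinate $e^{iw}$, our contour integrals act as

$$B=i(b_0-\bar b_0),\qquad D=Q-\eta_0-\bar\eta_0,$$

where $Q$ is now the total BRST charge. Let $\chi$ be a GSO-even NS–NS Fock state in the small Hilbert space, with total picture $-2$ and $L_0=\bar L_0=0$. For a product $x$ of boundary insertions from $\mathcal A$, define

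$$\langle x\rangle_\chi=\langle x\;\Pi\chi\rangle_{\rm disc},\qquad \Pi=\xi_0\sum_{m\ge0}\mathcal X_0^{\,m}. \tag{2.5}$$

Here $\xi_0$ and $\mathcal X_0=\{Q,\xi_0\}$ are holomorphic zero modes around the centre. If $x$ has picture $-m$, only the $m$-th term contributes. That term is an ordinary Fock state, so the picture-changing operators cause no singularities.

We have $\{b_0,\xi_0\}=0$ and $[b_0,\mathcal X_0]=[L_0,\xi_0]=0$. Also $\{D,\xi_0\}=\mathcal X_0-1$, so the sum telescopes under $D$. Thus

$$B\,\Pi\chi=-\Pi B\chi,\qquad D\,\Pi\chi=-\chi-\Pi Q\chi .$$

The leftover term $-\chi$ never contributes. It would require picture $+1$ on the boundary, and $\mathcal A$ contains no positive pictures. This is the reason for the choice (2.1). Contour deformation now gives

$$\langle Bx\rangle_\chi=(-1)^{|x|}\langle x\rangle_{B\chi},\qquad \langle Dx\rangle_\chi=(-1)^{|x|}\langle x\rangle_{Q\chi}. \tag{2.6}$$

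### 2.4. The two-form and the action

Write $\oint=\int_0^{2\pi}d\tau$. The boundary action is $\oint B\Psi$. Consider the inhomogeneous differential form

$$\Omega_\chi=\langle E\rangle_\chi,\qquad E=\exp\oint R,\qquad R=(d-B)\Psi , \tag{2.7}$$

and let $\Omega^{(k)}_\chi$ be its $k$-form part. Its Taylor coefficients are finite by (2.4). We claim that

$$d\,\Omega_\chi=\Omega_{B\chi},\qquad \mathcal L_V\Omega_\chi=\Omega_{Q\chi}. \tag{2.8}$$

Since $(d-B)^2=0$, we have $dE=BE$, and (2.6) gives the first identity.

For the second, use $(D-\mathcal L_V)\Psi=-\Psi*\Psi$ and $\{D-\mathcal L_V,\,d-B\}=-\partial_\tau$. These give

$$(D-\mathcal L_V)E=\oint\big[(d-B)(\Psi*\Psi)-\partial_\tau\Psi\big]\,E . \tag{2.9}$$

The total derivative leaves boundary terms where $\Psi$ meets a factor $R$ from the exponential. Restrict all gaps to be at least $t$. After a shift of the integration variable, the terms from the two sides of $R$ combine into

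$$R(\tau+t)\Psi(\tau)-\Psi(\tau+t)R(\tau)=(d-B)\big[\Psi(\tau+t)\Psi(\tau)\big].$$

On the right, $B$ surrounds both slits and does not pass through the closing gap. The bound (2.4) in the remaining gaps is thus uniform in $t$. By dominated convergence and (2.3),

$$\oint\partial_\tau\Psi\;E=\oint(d-B)(\Psi*\Psi)\;E .$$

So (2.9) vanishes. Hence $\mathcal L_VE=DE$, and (2.6) completes the proof of (2.8).

Now take $\chi_0=Y\bar Y|0\rangle$, which has ghost number zero and obeys $Q\chi_0=B\chi_0=0$. We define

$$\omega=\Omega^{(2)}_{\chi_0}=\frac12\oint\!\oint\big\langle d\Psi(\tau)\,d\Psi(\tau')\,e^{-\oint B\Psi}\big\rangle_{\chi_0}. \tag{2.10}$$

The boundary states must carry ghost number $3$, so $\omega$ has ghost number $-1$. By (2.8) it is closed and $V$-invariant. The one-form

$$dS=\iota_V\omega=\oint\!\oint\big\langle d\Psi(\tau)\,\mathcal F(\tau')\,e^{-\oint B\Psi}\big\rangle_{\chi_0} \tag{2.11}$$

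is therefore closed, and it defines $S$ up to a constant.

Finally, $V^2=0$ implies $[\mathcal L_V,\iota_V]=0$, so $d(VS)=-\iota_V\mathcal L_V\omega=0$. Since $VS$ vanishes at $\Psi=0$, we obtain the classical master equation in the form

$$VS=\iota_V\iota_V\omega=0. \tag{2.12}$$

## 3. Some explicit computations

The usual pointlike perturbations correspond to the identity string field with a boundary operator inserted. The slit is then sewn shut, $\ell$ drops out, and $B=b_{-1}$. The estimate (2.4) does not cover such states. The rest of section 2 applies to them whenever their collisions are nonsingular.

We use $Qc=c\partial c-\gamma^2$ and $Q\gamma=c\partial\gamma-\frac12\gamma\partial c$. In picture zero and without antighosts, only the modes $1,e^{\pm i\tau}$ of $c$ and $e^{\pm i\tau/2}$ of $\gamma$ contribute. The state $\chi_0$ contains two $c$'s, so exactly one more is needed, in its constant mode. Rotation invariance then gives

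$$\langle c(\tau'')\gamma(\tau)\gamma(\tau')\rangle_{\chi_0}=\cos\frac{\tau-\tau'}2 \tag{3.1}$$

for the ghost factor. This fixes our normalization.

### 3.1. Constant tachyon

On a coincident brane–antibrane pair take $\Psi_0=uc+\gamma T$. Here $u$ is a number and $T$ is a constant off-diagonal Hermitian matrix, so $T^2$ is also a number. Then $B\Psi_0=u$ and

$$\mathcal F_0=u\,c\partial c+(T^2-u)\gamma^2+(Q\gamma)T. \tag{3.2}$$

Let $Z_0$ be the unperturbed matter partition function. From (2.11), (3.1) and $\oint\oint|\sin\frac{\tau-\tau'}2|=8\pi$ we find

$$dS=Z_0\,e^{-2\pi u}\big[4\pi^2(T^2-u)\,du-2\pi\,d(T^2)\big].$$

This form would not be closed without the contact term $\gamma^2T^2$ in (3.2). It integrates to

$$S=Z_0\big[1+2\pi(u-T^2)\big]e^{-2\pi u}. \tag{3.3}$$

The field $u$ is auxiliary, with equation $u=T^2$. Eliminating it leaves $Z_0e^{-2\pi T^2}$, the potential of [3,6] up to the normalization of $T$.

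### 3.2. Decoupled NS perturbations

To compare with [4,5], we drop contact terms as those papers do. Let $O_i$ be odd matter superprimaries of weight $h_i$, with partners $U_i=G_{-1/2}O_i$. For $\Psi=\sum x^i(\gamma O_i+cU_i)$ one finds

$$\mathcal F=\sum_jx^j\big(\tfrac12-h_j\big)\big[c\partial c\,U_j+(2c\partial\gamma-\gamma\partial c)\,O_j\big].$$

By (3.1), only the pairing of $\gamma O_i$ with $c\partial\gamma\,O_j$ survives in (2.11). The result is

$$dS=\sum_{i,j}dx^i\,x^j\big(h_j-\tfrac12\big)\oint\!\oint\sin\frac{\tau-\tau'}2\,\langle O_i(\tau)O_j(\tau')\rangle , \tag{3.4}$$

where the correlator is taken in the perturbed matter theory. Up to normalization, this is the one-form of [4,5].

### 3.3. The gaugino

On a flat D9–anti-D9 pair, add to $\Psi_0$ an off-shell gaugino living on the brane:

$$\psi=\int_k\psi_k,\qquad \psi_k=\lambda^\alpha(k)\,c\,e^{-\phi/2}S_\alpha e^{ikX}.$$

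We compute the action to second order in $\psi$ and exactly in $u$ and $T$. The correlators that occur are regular at coincident points for $\alpha'k^2<-\frac12$, and we continue analytically from there. The products of $\Psi_0$ with $\psi$ vanish.

The boundary picture is $-1$, so the centre carries $\xi_0\mathcal X_0\chi_0=\xi_0\bar Y|0\rangle$. The variation (2.11) with respect to $\psi$ has two kinds of terms, $\langle d\psi\,Q\psi\rangle$ and $\langle d\psi\,\mathcal F_0\,B\psi\rangle$. In the second kind, counting $c$ ghosts selects $(Q\gamma)T$ from (3.2), and then the Chan–Paton trace is zero.

In the first kind, $\psi_k$ and $Q\psi_k$ are primaries of weight $\alpha'k^2$, and $Y$ is a chiral primary of weight zero. Their three-point function is independent of the position of $Y$ and equals

$$\langle d\psi_{-k},YQ\psi_k\rangle\,\Big|2\sin\frac{\tau-\tau'}2\Big|^{-2\alpha'k^2},$$

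where $\langle\,,\rangle$ is the BPZ product in the small Hilbert space. Integrating, we obtain

$$S^{(2)}=2\pi^2e^{-2\pi u}\int_k\frac{\Gamma(1-2\alpha'k^2)}{\Gamma(1-\alpha'k^2)^2}\;\langle\psi_{-k},YQ\psi_k\rangle . \tag{3.5}$$

The last factor is Witten's Ramond kinetic term [15], proportional to $\lambda(-k)\Gamma^\mu k_\mu\lambda(k)$. At $u=T^2$ the Dirac action is therefore multiplied by the tachyon potential, and by a form factor equal to one on shell.

## 4. $S$ and $Z$

We now integrate (2.11) for arbitrary $\Psi$. Since $\{B,i\bar c_0\}=1$, the states

$$\chi_1=i\bar c_0\chi_0,\qquad \chi_2=Q\chi_1,\qquad \chi_3=i\bar c_0\chi_2$$

obey

$$B\chi_1=\chi_0,\qquad B\chi_2=-Q\chi_0=0,\qquad B\chi_3=\chi_2 . \tag{4.1}$$

They contain only ghosts. Explicitly, $\chi_2\propto Y\bar c\bar\eta$ and $\chi_3\propto Y\,\bar\partial\bar c\,\bar c\bar\eta$. Define

$$Z=\Omega^{(0)}_{\chi_3}=\big\langle e^{-\oint B\Psi}\big\rangle_{\chi_3},\qquad \alpha=\Omega^{(1)}_{\chi_1}. \tag{4.2}$$

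The function $Z$ is the disc partition function. The state $\chi_3$ absorbs the ghost zero modes, and $\Pi$ supplies one picture-changing operator for each pair of fermion vertices in picture $-\frac12$.

To check the normalization, note that $\chi_1$ contains three $c$'s. In picture zero it therefore gives zero against any insertion with a further $c$ and no $b$. Using $Bc=1$, (2.6) and (3.1), the ghost factor is

$$\langle1\rangle_{\chi_3}=-\langle c\rangle_{\chi_2}=\langle Qc\rangle_{\chi_1}=-\langle\gamma^2\rangle_{\chi_1}=\langle c\gamma^2\rangle_{\chi_0}=1. \tag{4.3}$$

So when $B\Psi$ is a pure matter operator, $Z$ is exactly the matter partition function.

By (2.8) and (4.1),

$$d\alpha=\omega,\qquad \mathcal L_V\alpha=\Omega^{(1)}_{\chi_2}=dZ .$$

Hence $\iota_V\omega=\mathcal L_V\alpha+d\iota_V\alpha=d(Z+\iota_V\alpha)$. Fixing the constant by $S(0)=Z(0)$, we arrive at

$$\boxed{\;S=Z+\oint\big\langle (D\Psi+\Psi*\Psi)(\tau)\;e^{-\oint B\Psi}\big\rangle_{\chi_1}\;} \tag{4.4}$$

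This holds for all NS and R couplings and every $\ell>0$. On solutions of $\mathcal F=0$ it gives $S=Z$. For pointlike small Hilbert space fields of picture zero, with the star product dropped, it has the form found in [8].

The examples of section 3 illustrate the second term.

For the constant tachyon, (3.2) and (4.3) give $2\pi(u-T^2)Z$, in agreement with (3.3).

Next take $\Psi=\gamma O+c(U+O^2)$, where $O$ is a sum of matrix-valued odd matter superprimaries, $U=G_{-1/2}O$, and the operator products are nonsingular. The $c$-independent part of $\mathcal F$ is

$$\gamma^2U-\gamma^2(U+O^2)+\gamma^2O^2=0 .$$

The second term of (4.4) then vanishes, and

$$S=Z=\Big\langle{\rm tr}\,P\exp\Big(-\oint(U+O^2)\Big)\Big\rangle_{\rm matter}$$

holds off shell. This is the relation of [3–6].

For the gaugino, $Z$ has no term quadratic in $\psi$. The relevant state is $\mathcal X_0\chi_3\propto\bar\partial\bar c\,\bar c\bar\eta$, and with two factors of $B\psi$ the total $\phi$-charge is $-1$ instead of $-2$. The Dirac action (3.5) thus comes entirely from the second term of (4.4). With $Z$ defined by (4.2), that term cannot be omitted in the Ramond sector.

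## 5. Spectrum and amplitudes

It remains to show that $S$ describes the open superstring, although $\mathcal A$ contains infinitely many pictures.

### 5.1. The field equations

We use the picture-raising argument of [11,12]. Suppose that $a\in\mathcal A$ has a component $a_p$ with $p\le-1$ and $\eta_0a_p=0$. Then $\xi_0a_p\in\mathcal A$, and adding

$$D\xi_0a_p=-a_p+Q\xi_0a_p$$

trades $a_p$ for a state of picture $p+1$.

If $Da$ has no component below picture $-1$, then $\eta_0a_p=0$ holds automatically for the lowest component with $p\leq-1$. Finitely many steps then move $a$ into $\mathcal H_0\oplus\mathcal H_{-1/2}$. If $Da$ itself lies in $\mathcal H_0\oplus\mathcal H_{-1/2}$, the result is also annihilated by $\eta_0$.

Applied to closed states, this shows that every $D$-class has a small representative in pictures $0$ and $-\frac12$. Applied to a primitive, it shows that such a representative is $D$-exact only if it is $Q$-exact in the small space. Therefore

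$$H(\mathcal A,D)=H(\mathcal H_0^{\rm small},Q)\oplus H(\mathcal H^{\rm small}_{-1/2},Q). \tag{5.1}$$

Each physical state appears exactly once.

The argument also applies, by induction on the order, to a perturbative solution of $\mathcal F=0$. If the lower orders lie in pictures $0$ and $-\frac12$, the source at the next order has picture at least $-1$. So the solution is gauge equivalent to $A+\psi$ with $A\in\mathcal H_0$ and $\psi\in\mathcal H_{-1/2}$, where

$$QA+A*A=0,\qquad Q\psi+[A,\psi]=0,\qquad \eta_0A=\psi*\psi,\qquad \eta_0\psi=0. \tag{5.2}$$

With $A=e^{-\Phi}Qe^\Phi$, and up to a factor of $i$ in $\psi$, these are Berkovits's covariant equations for the NS and R sectors [11].

### 5.2. The two-form on cohomology

At $\Psi=0$ the two-form is the pairing

$$(a,a')=\oint\!\oint\langle a(\tau)a'(\tau')\rangle_{\chi_0}.$$

Let $a$ and $a'$ be $Q$-closed small states of total picture $-m$. The $\xi_0$ in (2.5) absorbs the $\xi$ zero mode. What remains is a small Hilbert space correlator with $\mathcal X_0^mY\bar Y$ at the centre, in which every insertion is $Q$-closed.

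The operators $\partial\mathcal X$ and $\partial Y$ are $Q$-exact in the small space. We may therefore move all the $\mathcal X$'s and $Y$'s on the doubled disc onto contours around $a$. The stress tensor is also $Q$-exact, so the remaining two-point function does not depend on the local coordinates and equals the BPZ product. Finally, the zero modes $\mathcal X_0$ and $Y_0$ are inverse to each other on the absolute BRST cohomology [16]. Thus

$$(a,a')=(2\pi)^2\,\langle\mathcal X_0^{\,m-2}a,\,a'\rangle, \tag{5.3}$$

where negative powers of $\mathcal X_0$ mean powers of $Y_0$.

The BPZ product pairs the cohomologies of pictures $p$ and $-2-p$ perfectly. Taking $m=0$ and $m=1$ in (5.3), we conclude that $\omega$ is nondegenerate on both summands of (5.1).

### 5.3. Tree amplitudes

Let $v_0,\dots,v_n$, with $n\ge2$, be physical small states of picture $0$ or $-\frac12$. Suppose that $2m$ of them are Ramond states, with anticommuting polarizations. Take the momenta generic, so that no internal channel is on shell.

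Introduce commuting parameters with $\epsilon_i^2=0$. The tree amplitude is the coefficient of $\epsilon_0\cdots\epsilon_n$ in the action, evaluated on the perturbative solution generated by $\sum\epsilon_iv_i$.

First leave out $v_0$. For nonempty subsets $I\subseteq\{1,\dots,n\}$ define recursively

$$\Psi_{\{i\}}=v_i,\qquad J_I=\sum_{I=I'\sqcup I''}\Psi_{I'}*\Psi_{I''},\qquad \Psi_I=-\frac{b_0}{L_0}J_I\quad(1<|I|<n).$$

The sum is over ordered pairs of nonempty subsets. Propagators are defined by gluing strips, with the usual analytic continuation in the momenta.

All these states are small and belong to $\mathcal A$. By associativity and induction, $QJ_I=0$ and $Q\Psi_I=-J_I$. Writing $\epsilon_I=\prod_{i\in I}\epsilon_i$, the field $\Psi=\sum_{|I|<n}\epsilon_I\Psi_I$ therefore satisfies

$$\mathcal F=\epsilon_1\cdots\epsilon_n\,J,\qquad J=J_{\{1,\dots,n\}} .$$

Restoring $v_0$ changes $\Psi$ by $\epsilon_0v_0$ plus terms of order $\epsilon_0\epsilon_i$. Since $\epsilon_0^2=0$, the change in $S$ is given exactly by (2.11). There $\mathcal F$ already contains every $\epsilon_i$ with $i\geq1$. Hence the exponential and the terms of order $\epsilon_0\epsilon_i$ drop out. By (5.3), the amplitude is

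$$(v_0,J)=(2\pi)^2\,\langle\mathcal X_0^{\,m-2}v_0,\,J\rangle . \tag{5.4}$$

The right side is the sum of all trees built from Witten's cubic vertex and the propagator $b_0/L_0$, with no insertions on vertices or internal lines. For each cyclic ordering, these diagrams cover the moduli space of the disc with $n+1$ boundary punctures exactly once, with the standard antighost measure [17].

The external states in (5.4) are physical and have total picture $-m+(m-2)=-2$. So (5.4) is the Friedan–Martinec–Shenker amplitude [14], with all picture changing performed on one leg. The overall factor is independent of $n$, $m$ and $\ell$.

## 6. Open problems

We have constructed a finite BV action for boundary superstring field theory with fermions and related it to the partition function. Several questions remain.

1) Every solution of $\mathcal F=0$ is a stationary point of $S$. The converse, and an antibracket on all of $\mathcal A$, require control of the kernel of $\omega$ beyond cohomology. The issue already arises for the pointlike form of [1], which at zero coupling vanishes on total derivatives.

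2) We have not studied convergence in the couplings, or the limit $\ell\to0$ for general perturbations. Taking that limit should relate $V$ to the beta functions of [7].

3) The spacetime supercharges in picture $-\frac12$ act linearly on $\mathcal A$ and preserve the field equations, but they do not annihilate $\chi_0$. It would be useful to find a version of $\omega$ that they preserve.

4) Extending (3.5) to a linear tachyon profile would give an off-shell description of the fermions localized on a kink.

## References

[1] E. Witten, "On background independent open-string field theory," hep-th/9208027; "Some computations in background independent off-shell string theory," hep-th/9210065.

[2] S. Shatashvili, "Comment on the background independent open string theory," hep-th/9303143; "On the problems with background independence in string theory," hep-th/9311177.

[3] D. Kutasov, M. Mariño and G. Moore, "Remarks on tachyon condensation in superstring field theory," hep-th/0010108.

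[4] M. Mariño, "On the BV formulation of boundary superstring field theory," hep-th/0103089.

[5] V. Niarchos and N. Prezas, "Boundary superstring field theory," hep-th/0103102.

[6] P. Kraus and F. Larsen, hep-th/0012198; T. Takayanagi, S. Terashima and T. Uesugi, hep-th/0012210.

[7] D. Friedan and A. Konechny, "General properties of the boundary renormalization group flow for supersymmetric systems in 1+1 dimensions," arXiv:0810.0611.

[8] A. Ishida and S. Teraguchi, "On the general action of boundary (super)string field theory," arXiv:0805.1826. The bosonic case is in S. Teraguchi, hep-th/0610171.

[9] C. Chiaffrino and I. Sachs, "Classical open string amplitudes from boundary string field theory," arXiv:1805.07084.

[10] H. Kunitomo and Y. Okawa, "Complete action for open superstring field theory," arXiv:1508.00366; A. Sen, arXiv:1508.05387; T. Erler, Y. Okawa and T. Takezaki, arXiv:1602.02582.

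[11] N. Berkovits, "Relating the RNS and pure spinor formalisms for the superstring," hep-th/0104247; "The Ramond sector of open superstring field theory," hep-th/0109100.

[12] M. Kroyter, "Superstring field theory in the democratic picture," arXiv:0911.2962. Variants involving half of the pictures appear in S. Giaccari and M. Kroyter, "On democratic string field theories," arXiv:2403.01552.

[13] B. Zwiebach, "Interpolating string field theories," hep-th/9202015; M. Kiermaier, Y. Okawa and B. Zwiebach, "The boundary state from open string fields," arXiv:0810.1737.

[14] D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B 271 (1986) 93.

[15] E. Witten, Nucl. Phys. B 268 (1986) 253; Nucl. Phys. B 276 (1986) 291.

[16] N. Berkovits and B. Zwiebach, "On the picture dependence of Ramond-Ramond cohomology," hep-th/9711087.

[17] S. Giddings, E. Martinec and E. Witten, Phys. Lett. B 176 (1986) 362; B. Zwiebach, Commun. Math. Phys. 142 (1991) 193.
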